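\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hmargin=2.5cm,vmargin=3.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{MainThm}{Theorem}
\theoremstyle{remark}
\newtheorem{Exa}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\dfn}{\doteq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\cinfty}{\mathscr{C}^\infty}
\newcommand{\gr}[1]{\mathfrak{#1}}
\newcommand{\vv}[1]{\mathrm{#1}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\av}{av}

\title[Global hypoellipticity of sums of squares]{A short proof of global hypoellipticity for sums of squares on product manifolds}
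\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ara\'ujo, Ferra and Ragognette related the global hypoellipticity of certain sums of squares on $T \times G$, with $T$ a compact manifold and $G$ a compact Lie group, to that of a system of left-invariant vector fields on $G$. We give a short proof of their theorem, based on the eigenfunctions of a single elliptic operator and on the Poincar\'e inequality. The commutativity hypothesis of the original result is never used, so the two properties are equivalent for every $G$.
\end{abstract}

\maketitle

\section*{Introduction}

A sum of squares of real vector fields on a compact manifold can be globally hypoelliptic even though H\"ormander's bracket condition~\cite{hormander67} fails. On tori the phenomenon is governed by Diophantine approximation, as Greenfield and Wallach~\cite{gw72} found for constant coefficients. For sums of squares whose coefficients depend on only some of the variables, see Himonas and Petronilho~\cite{hp00} and Barostichi, Ferra and Petronilho~\cite{bfp17}.

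Ara\'ujo, Ferra and Ragognette~\cite{afr} carried this theory over to $T \times G$, where $T$ is a compact, connected Riemannian manifold without boundary and $G$ is a compact, connected Lie group with Lie algebra $\gr{g}$. Their operators are
\begin{equation} \label{eq:P}
  P \dfn \Delta_T - \sum_{\ell = 1}^N \vv{Y}_\ell^2,
  \qquad
  \vv{Y}_\ell \dfn \sum_{j = 1}^m a_{\ell j}(t) \vv{X}_j + \vv{W}_\ell .
\end{equation}
Here $\Delta_T \geq 0$ is the Laplace--Beltrami operator of $T$, the left-invariant vector fields $\vv{X}_1, \ldots, \vv{X}_m$ are a basis of $\gr{g}$, the coefficients $a_{\ell j}$ belong to $\cinfty(T; \R)$, and each $\vv{W}_\ell$ is a smooth real vector field on $T$ which is skew-symmetric in $L^2(T)$. Freezing $t$ produces a system of vector fields on $G$:
\begin{equation} \label{eq:L}
  \LL \dfn \{ \gr{a}_\ell(t) \ ; \ t \in T, \ 1 \leq \ell \leq N \},
  \qquad
  \gr{a}_\ell(t) \dfn \sum_{j = 1}^m a_{\ell j}(t) \vv{X}_j \in \gr{g}.
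\end{equation}
A family of differential operators is \emph{globally hypoelliptic}, or (GH), if the only distributions that all of its members send to smooth functions are the smooth ones. We prove the following.

\begin{MainThm} \label{thm:main}
The operator $P$ is $\mathrm{(GH)}$ in $T \times G$ if and only if the system $\LL$ is $\mathrm{(GH)}$ in $G$.
\end{MainThm}

When $G$ is a torus this is~\cite[Theorem~1]{afr}.\footnote{Numbered references to~\cite{afr} follow the arXiv text of May 2020.} For general $G$, necessity is~\cite[Theorem~3.3 and Proposition~7.2]{afr}, while sufficiency is~\cite[Theorem~3.5]{afr} under the additional hypothesis
\begin{equation} \label{eq:comm}
  [\gr{a}_\ell(t_1), \gr{a}_\ell(t_2)] = 0, \quad \forall t_1, t_2 \in T, \ \forall \ell \in \{1, \ldots, N\}.
\end{equation}
Whether~\eqref{eq:comm} is needed was posed as an open problem in the introduction of~\cite{afr2}. Theorem~\ref{thm:main} shows that it is not.

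The proof of sufficiency in~\cite{afr} develops partial Fourier expansions with the help of Weyl's law, controls one range of frequencies by wave front sets, and converts the hypothesis on $\LL$ into lower bounds on eigenspaces. It then transfers those bounds to $P$ by simultaneous diagonalization and a Poincar\'e inequality that is uniform over subsets of $T$. None of these steps appears here. We observe instead that $P$ commutes with the elliptic operator $I + P + \Delta_G$. As a consequence, if $Pu$ is smooth then so is $Bu$ for any operator $B$ that is controlled by the quadratic form of $P$ (Proposition~\ref{prop:key}). It follows that $u$ differs by a smooth function from its average over $T$, and the \emph{definition} of global hypoellipticity of $\LL$ can be applied directly to that average.

The tools have well-known sources. Expansion with respect to a commuting elliptic operator is the method of Greenfield and Wallach~\cite{gw73}, and the use of the Casimir operator to supply ellipticity along the orbits of a group is familiar from Atiyah's lectures~\cite{atiyah}. The interpolation that ends the proof of Proposition~\ref{prop:key} is classical, and is used in the same way in the theory of Colombeau algebras~\cite[Section~1.2]{gkos}. The energy identity~\eqref{eq:energy} and the elementary Lemma~\ref{lem:freeze}, both proved below, are those of~\cite[Lemmas~3.1 and~7.1]{afr}, and combining that identity with an inequality of Poincar\'e type is an idea already present in~\cite{hp00, afr}. For left-invariant vector fields on $G$ alone, the closed range property of a system is known to be equivalent to that of its sum of squares; see~\cite{afr2} and~\cite[Section~3]{afjr}.

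Section~\ref{sec:prelim} lists the textbook facts we rely on, and Sections~\ref{sec:key}--\ref{sec:proof} contain the proof. Section~\ref{sec:remarks}, which is not needed for it, gives an example outside the reach of~\eqref{eq:comm} and treats more general leading terms.

\section{Preliminaries} \label{sec:prelim}

Let $M$ be a compact Riemannian manifold without boundary. Functions are complex-valued. We write $(\cdot, \cdot)$ and $\| \cdot \|$ for the inner product and the norm of $L^2(M)$, and $\langle \cdot, \cdot \rangle$ for the bilinear pairing between $\D'(M)$ and $\cinfty(M)$. The space $\D'(M)$ carries its weak topology.

\subsection{Elliptic operators} \label{sec:elliptic}

Let $A$ be a second-order elliptic differential operator on $M$ which is symmetric and satisfies $(A\psi, \psi) \geq \|\psi\|^2$ for all $\psi \in \cinfty(M)$. We use two standard facts~\cite[Chapter~III, \S\S 2 and~5]{lm}.
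\begin{enumerate}
\item[(E1)] $L^2(M)$ has an orthonormal basis of smooth eigenfunctions of $A$. The eigenvalues are at least $1$, and a bounded interval contains finitely many of them, counted with multiplicity.
\item[(E2)] The increasing family of norms $\|\psi\|_s \dfn \|A^s \psi\|$, $s \in \Z_+$, defines the topology of $\cinfty(M)$.
\end{enumerate}

\subsection{Compact Lie groups}

We give $G$ its Haar measure, for which every $\vv{X} \in \gr{g}$ is skew-symmetric. Since $G$ is compact, $\gr{g}$ has an $\mathrm{ad}$-invariant inner product~\cite[Proposition~4.24]{knapp}. A change of basis in $\gr{g}$ only changes the coefficients in~\eqref{eq:P}, leaving $P$ and $\LL$ as they are, so we may take $\vv{X}_1, \ldots, \vv{X}_m$ orthonormal. The Casimir operator
\[
  \Delta_G \dfn - \sum_{j = 1}^m \vv{X}_j^2
\]
commutes with every $\vv{X} \in \gr{g}$. Indeed, $[\vv{X}, \vv{X}_j] = \sum_k c_{jk} \vv{X}_k$ with $c_{jk} = -c_{kj}$, whence $[\vv{X}, \Delta_G] = -\sum_{j,k} c_{jk} (\vv{X}_k \vv{X}_j + \vv{X}_j \vv{X}_k) = 0$.

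\subsection{Averages}

We normalize the measures of $T$ and $G$ to have mass one, and let operators on either factor act on $T \times G$ under the same name. The \emph{average} of $u \in \D'(T \times G)$ is the distribution $\av(u) \in \D'(G)$ given by $\langle \av(u), \phi \rangle \dfn \langle u, 1_T \otimes \phi \rangle$. For smooth $u$ it is the smooth function $x \mapsto \int_T u(t,x) \, \dd t$, and $\av(1_T \otimes v) = v$ for all $v \in \D'(G)$. The operator
\[
  B_0 u \dfn u - 1_T \otimes \av(u)
\]
is continuous on $\cinfty(T \times G)$ and is its own transpose, so it is continuous on $\D'(T \times G)$ as well.

As $T$ is compact and connected, we have the Poincar\'e inequality $\int_T |h - \int_T h|^2 \leq C \int_T |\dd_T h|^2$ for $h \in \cinfty(T)$, where $1/C$ is the first positive eigenvalue of $\Delta_T$~\cite[Chapter~I]{chavel}. Taking $h = \psi(\cdot, x)$ and integrating in $x$ gives
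\begin{equation} \label{eq:poincare}
  \| B_0 \psi \|^2 \leq C \| \dd_T \psi \|^2, \quad \forall \psi \in \cinfty(T \times G).
\end{equation}

\section{Operators that commute with an elliptic operator} \label{sec:key}

In this section $M$ and $A$ are as in Section~\ref{sec:elliptic}, and $P$ is not required to have the form~\eqref{eq:P}.

\begin{Prop} \label{prop:key}
Let $P$ be a symmetric differential operator on $M$ that commutes with $A$. Let $B$ be a continuous linear operator on $\D'(M)$ which restricts to a continuous operator on $\cinfty(M)$, and suppose that for some $C > 0$
\begin{equation} \label{eq:control}
  \| B \psi \|^2 \leq C (P \psi, \psi), \quad \forall \psi \in \cinfty(M).
\end{equation}
If $u \in \D'(M)$ and $Pu \in \cinfty(M)$, then $Bu \in \cinfty(M)$.
\end{Prop}

\begin{proof}
For each integer $n \geq 1$ let $V_n \subset \cinfty(M)$ be the sum of the eigenspaces of $A$ with eigenvalue in $[n, n+1)$. It is finite dimensional and invariant under $P$, and
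\[
  n^s \|\phi\| \leq \|\phi\|_s \leq (n+1)^s \|\phi\|, \quad \forall \phi \in V_n, \ s \in \Z_+.
\]
The projection $w_n \in V_n$ of a distribution $w$ is defined by $(w_n, \phi) = \langle w, \bar{\phi} \rangle$ for all $\phi \in V_n$. By (E1) and (E2), every smooth $\psi$ is the sum of $\sum_n \psi_n$ in $\cinfty(M)$, and by duality $u = \sum_n u_n$ in $\D'(M)$. Set $f \dfn Pu$. Then $f_n = P u_n$, because $(f_n, \phi) = \langle u, \overline{P\phi} \rangle = (u_n, P\phi) = (P u_n, \phi)$ for $\phi \in V_n$.

Since $u$ is a distribution, there are $C_0 > 0$ and $r \in \Z_+$ with $|\langle u, \bar{\psi} \rangle| \leq C_0 \|\psi\|_r$ for all smooth $\psi$. The choice $\psi = u_n$ gives $\|u_n\| \leq C_0 (n+1)^r$. Since $f$ is smooth, $\|f_n\| \leq n^{-k} \|f\|_k$ for every $k \in \Z_+$. Hence, by~\eqref{eq:control},
\[
  \| B u_n \|^2 \leq C \|f_n\| \, \|u_n\| = \mathrm{O}(n^{-k}) \quad \text{for every $k$}.
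\]
Now fix $s \in \Z_+$. By continuity of $B$ on $\cinfty(M)$ there are $C_1 > 0$ and $s' \in \Z_+$, independent of $n$, such that $\|B u_n\|_{2s} \leq C_1 \|u_n\|_{s'} = \mathrm{O}(n^{r + s'})$. Therefore
\[
  \| B u_n \|_s^2 = (A^{2s} B u_n, B u_n) \leq \| B u_n \|_{2s} \, \| B u_n \| = \mathrm{O}(n^{-k}) \quad \text{for every $k$}.
\]
Thus $\sum_n B u_n$ converges in $\cinfty(M)$. Its sum is $Bu$, by continuity of $B$ on $\D'(M)$.
\end{proof}

\section{Sums of squares on product manifolds} \label{sec:class}

We return to $M = T \times G$, with $P$ and $\LL$ as in~\eqref{eq:P} and~\eqref{eq:L}. The $a_{\ell j}$ are real and independent of $x \in G$, so each $\vv{Y}_\ell$ is skew-symmetric. Thus $P$ is symmetric and
\begin{equation} \label{eq:energy}
  (P \psi, \psi) = \| \dd_T \psi \|^2 + \sum_{\ell = 1}^N \| \vv{Y}_\ell \psi \|^2, \quad \forall \psi \in \cinfty(T \times G).
\end{equation}

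\begin{Lem} \label{lem:A}
The operator $A \dfn I + P + \Delta_G$ is as in Section~\ref{sec:elliptic}, and it commutes with $P$.
\end{Lem}

\begin{proof}
Both $P$ and $\Delta_G$ are symmetric and nonnegative, so $A$ is symmetric and $(A\psi, \psi) \geq \|\psi\|^2$. The principal symbol of $A$ at $(\tau, \xi) \in T_t^* T \oplus T_x^* G$ is
\begin{equation} \label{eq:symbol}
  |\tau|^2 + \sum_{\ell = 1}^N \big( \xi(\gr{a}_\ell(t)) + \tau(\vv{W}_\ell) \big)^2 + \sum_{j = 1}^m \xi(\vv{X}_j)^2,
\end{equation}
which is positive for $(\tau, \xi) \neq 0$. Finally, $\Delta_G$ commutes with each $\vv{X}_j$ and with all differential operators on $T$, hence with $P$.
\end{proof}

\subsection{Main results}

Theorem~\ref{thm:main} follows from a description of all the distributions that $P$ makes smooth. It requires no assumption on $\LL$, and is proved in Section~\ref{sec:proof}.

\begin{Thm} \label{thm:structure}
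For $u \in \D'(T \times G)$ the following are equivalent:
\begin{enumerate}
\item \label{it:1} $Pu \in \cinfty(T \times G)$.
\item \label{it:2} $u = 1_T \otimes v + g$, where $g \in \cinfty(T \times G)$ and $v \in \D'(G)$ satisfies $\vv{L} v \in \cinfty(G)$ for all $\vv{L} \in \LL$.
\end{enumerate}
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\LL$ is (GH) and that $Pu$ is smooth. Then the distribution $v$ in~\eqref{it:2} is smooth, and so is $u$. Conversely, suppose that $P$ is (GH) and that $\vv{L} v$ is smooth for all $\vv{L} \in \LL$. Then $P(1_T \otimes v)$ is smooth by Theorem~\ref{thm:structure}. Hence $1_T \otimes v$ is smooth, and so is its average $v$.
\end{proof}

The statement of~\cite[Theorem~3.5]{afr} also allows further squares to be added to $P$. This is now a special case.

\begin{Cor} \label{cor:R}
Let $R \dfn - \sum_{\kappa = 1}^K \big( \sum_{j} b_{\kappa j}(t) \vv{X}_j + \vv{V}_\kappa \big)^2$, where $b_{\kappa j} \in \cinfty(T; \R)$ and the $\vv{V}_\kappa$ are skew-symmetric real vector fields on $T$. If $\LL$ is $\mathrm{(GH)}$ in $G$, then $P + R$ is $\mathrm{(GH)}$ in $T \times G$.
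\end{Cor}

\begin{proof}
The operator $P + R$ is again of the form~\eqref{eq:P}. Its system contains $\LL$, and is therefore (GH).
\end{proof}

\section{Reduction to the system on the group} \label{sec:proof}

\begin{Lem} \label{lem:freeze}
Let $v \in \D'(G)$. Then $\vv{Y}_\ell (1_T \otimes v)$ is smooth for all $\ell$ if and only if $\vv{L} v$ is smooth for all $\vv{L} \in \LL$.
\end{Lem}

\begin{proof}
As $\vv{W}_\ell 1_T = 0$, we have $g_\ell \dfn \vv{Y}_\ell (1_T \otimes v) = \sum_j a_{\ell j} \otimes \vv{X}_j v$. Assume $g_\ell$ smooth and let $\phi \in \cinfty(G)$. The continuous functions $t \mapsto \langle \gr{a}_\ell(t) v, \phi \rangle$ and $t \mapsto \langle g_\ell(t, \cdot), \phi \rangle$ define the same distribution on $T$, so they agree everywhere. Hence $\gr{a}_\ell(t) v = g_\ell(t, \cdot) \in \cinfty(G)$ for every $t$.

For the converse, choose $\vv{L}_1, \ldots, \vv{L}_p \in \LL$ forming a basis of the span of $\LL$, and write $\gr{a}_\ell(t) = \sum_i c_{\ell i}(t) \vv{L}_i$ with $c_{\ell i} \in \cinfty(T; \R)$. Then $g_\ell = \sum_i c_{\ell i} \otimes \vv{L}_i v$ is smooth.
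\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Assume~\eqref{it:1}. By~\eqref{eq:poincare} and~\eqref{eq:energy}, each of the operators $B_0, \vv{Y}_1, \ldots, \vv{Y}_N$ satisfies~\eqref{eq:control}. Lemma~\ref{lem:A} allows us to apply Proposition~\ref{prop:key}, so $g \dfn B_0 u$ and all the $\vv{Y}_\ell u$ are smooth. With $v \dfn \av(u)$ we have $u = 1_T \otimes v + g$, and
\[
  \vv{Y}_\ell (1_T \otimes v) = \vv{Y}_\ell u - \vv{Y}_\ell g \in \cinfty(T \times G), \quad \forall \ell \in \{1, \ldots, N\}.
\]
Lemma~\ref{lem:freeze} now gives~\eqref{it:2}.

Assume~\eqref{it:2}. Since $\Delta_T 1_T = 0$,
\begin{equation} \label{eq:nec}
  Pu = Pg - \sum_{\ell = 1}^N \vv{Y}_\ell \big( \vv{Y}_\ell (1_T \otimes v) \big),
\end{equation}
which is smooth by Lemma~\ref{lem:freeze}.
\end{proof}

\section{Remarks and examples} \label{sec:remarks}

\subsection{An operator without commuting blocks}

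\begin{Exa}
Take $T = \R / 2\pi\Z$ and $G = \mathrm{SU}(2)$, with a basis of $\gr{g}$ such that $[\vv{X}_1, \vv{X}_2] = \vv{X}_3$. For any $\chi \in \cinfty(T; \R)$ that is not identically zero, consider
\[
  P \dfn - \partial_t^2 - \chi(t)^2 \big( \cos t \, \vv{X}_1 + \sin t \, \vv{X}_2 \big)^2 .
\]
The span of $\LL$ contains $\vv{X}_1$ and $\vv{X}_2$. If $\vv{X}_1 v$ and $\vv{X}_2 v$ are smooth then so is $\vv{X}_3 v$, and hence so is $v$. By Theorem~\ref{thm:main}, $P$ is (GH), although the bracket condition fails whenever $t$ is outside the support of $\chi$.

No other way of writing $P$ as a sum of squares brings it under~\cite[Theorem~3.5]{afr}. Commutative subalgebras of $\gr{su}(2)$ have dimension at most one, so a map $\gr{a}_\ell$ obeying~\eqref{eq:comm} has the form $b(t) \vv{Z}$ for a fixed $\vv{Z} \neq 0$. Comparing principal symbols at $\tau = 0$ shows that $b(t) \vv{Z}$ must be a multiple of $\cos t \, \vv{X}_1 + \sin t \, \vv{X}_2$ for every $t$. Then $b$ vanishes off a finite set, hence identically.
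\end{Exa}

\subsection{Other leading terms}

Let $Q$ be a differential operator on $T$, and put $P_Q \dfn Q - \sum_{\ell} \vv{Y}_\ell^2$.

\begin{Rem}
Identity~\eqref{eq:nec} holds for $P_Q$ as soon as $Q 1_T = 0$, and neither it nor Lemma~\ref{lem:freeze} uses the skew-symmetry of the $\vv{W}_\ell$. So for every such $Q$ and arbitrary real $\vv{W}_\ell$, if $P_Q$ is (GH) then $\LL$ is (GH). This covers the full generality in which necessity is stated in~\cite[Theorem~3.3]{afr}.
\end{Rem}

\begin{Prop}
Suppose that the $\vv{W}_\ell$ are skew-symmetric, that $(Qh, h) \geq 0$ for all $h \in \cinfty(T)$, and that $Q - \sum_\ell \vv{W}_\ell^2$ is elliptic of order two. If the system $\{ \vv{Y}_1, \ldots, \vv{Y}_N \}$ is $\mathrm{(GH)}$ in $T \times G$, then so is $P_Q$.
\end{Prop}

\begin{proof}
Being nonnegative, $Q$ is symmetric and its symbol $Q_2$ of order two is nonnegative. The principal symbol of $I + P_Q + \Delta_G$ is~\eqref{eq:symbol} with $Q_2(t, \tau)$ in place of $|\tau|^2$. If it vanishes, then $\xi = 0$ and $Q_2(t, \tau) + \sum_\ell \tau(\vv{W}_\ell)^2 = 0$, so $\tau = 0$. Thus Lemma~\ref{lem:A} holds for $P_Q$. Since $\| \vv{Y}_\ell \psi \|^2 \leq (P_Q \psi, \psi)$, Proposition~\ref{prop:key} shows that every $\vv{Y}_\ell u$ is smooth whenever $P_Q u$ is.
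\end{proof}

This contains~\cite[Theorem~9.1]{afr}, where the vector fields of a globally hypoelliptic subsystem are further required to have $\gr{a}_\ell$ constant and $\vv{W}_\ell$ commuting with $\Delta_T$.

\end{document}
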